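\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\sA}{\mathscr A}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title{Non-singular distributions on rational manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

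\begin{document}

\begin{abstract}
Touzet conjectured that every non-singular foliation on a rationally connected projective manifold is a fibration with rationally connected fibres. The canonical class of such a foliation would never be pseudoeffective, and the manifold would be covered by rational curves tangent to it.

We show that both conclusions fail for non-integrable subbundles of the tangent bundle, in every rank at least two. For each $n\geq 3$ we construct a rational $n$-fold with infinitely many subbundles of corank one whose canonical class has Iitaka dimension $n-1$, and whose tangent curves have genus at least two outside a proper closed subset. In dimension three the canonical class is semiample.

The case of rank one, where integrability is automatic, is part of Touzet's conjecture and is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

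\subsection{Introduction and main result}

A \emph{non-singular distribution} on a projective manifold $X$ is a subbundle $\sD\subseteq\sT_X$ of positive rank. Its \emph{canonical class} $K_\sD$ is the class of $\det\sD^*$. An irreducible curve with normalisation $\gamma:C\to X$ is \emph{tangent to $\sD$} if $d\gamma$ takes values in $\gamma^*\sD$. If $\sD$ is closed under the Lie bracket, we speak of a \emph{non-singular foliation}.

Brunella showed that every non-singular foliation by curves on a rational surface is a ruling \cite{Bru97}. The expected generalisation is the following.

\begin{conj}[Touzet, see \cite{Dru17,Fig}]\label{conj:touzet}
A non-singular foliation on a rationally connected projective manifold has algebraic, rationally connected leaves.
\end{conj}

Druel proved this for weak Fano manifolds \cite{Dru17}, and Figueredo for foliations of codimension one on threefolds with nef anticanonical class \cite{Fig}. See \cite{DPPT26} and \cite{FMST26} for recent work on foliations with small singular set. The conjecture has two consequences whose statements do not involve integrability.

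\begin{question}\label{q:main}
Let $\sD$ be a non-singular distribution on a rationally connected projective manifold $X$.
\begin{enumerate}
\item Does $K_\sD$ always fail to be pseudoeffective?
\item Does a general point of $X$ always lie on a rational curve tangent to $\sD$?
\end{enumerate}
\end{question}

In rank one, each part is equivalent to Conjecture~\ref{conj:touzet}, by \cite{BM16} and \cite[Cor.~2.11]{Hoe07}. Both answers are positive for contact structures, the best known non-integrable examples, cf.~\cite{KPSW00,Dem02}. They are also positive for direct summands of $\sT_X$, which are integrable by \cite{OAI26} and hence come from product decompositions \cite{Hoe07}. One might therefore hope that Conjecture~\ref{conj:touzet} reflects a property of the tangent bundle alone. We have not seen Question~\ref{q:main} stated in print, and know of no earlier example where either part fails.

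\subsubsection*{Main result}

Both parts fail, already in corank one and on rational manifolds.

\begin{thm}[Distributions of corank one]\label{thm:main}
For every $n\geq3$ there exists a rational projective manifold $X$ of dimension $n$ with infinitely many pairwise non-isomorphic subbundles $\sD\subset\sT_X$ of rank $n-1$ such that the following holds.
\begin{enumerate}
\item\label{il:kappa} The class $K_\sD$ has Iitaka dimension $n-1$. If $n=3$, it is semiample.
\item\label{il:hyp} There exists a proper Zariski-closed subset $\Delta\subsetneq X$ such that every curve that is tangent to $\sD$ and not contained in $\Delta$ has geometric genus at least two.
\item\label{il:nonint} The distribution $\sD$ is not integrable.
\end{enumerate}
\end{thm}

\subsubsection*{Other results}

Taking products, we answer Question~\ref{q:main} for all proper subbundles of rank at least two.

\begin{cor}[Distributions of arbitrary rank]\label{cor:all}
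Given numbers $2\leq r<n$, there exists a rational projective $n$-fold with a non-singular distribution of rank $r$ for which both parts of Question~\ref{q:main} have a negative answer. If $r$ is even and $3r\leq 2n$, its canonical class can be taken to be semiample.
\end{cor}

We do not prove or disprove Conjecture~\ref{conj:touzet}. Our results show that any proof in rank two or more has to use integrability, and that Question~\ref{q:main} remains open only in rank one.

\subsubsection*{Method and earlier work}

If $Q$ is a projective manifold and $E$ an elliptic curve, then translation-invariant twisted one-forms on $Q\times E$ are sections of a bundle of rank $\dim Q+1$ on $Q$. They can therefore be chosen without zeros. This is the mechanism behind turbulent foliations on surfaces \cite{Bru97}.

To reach a rational manifold, we divide by an involution that acts as $-1$ on $E$. The extra direction is then lost along the fixed locus. We arrange for the fixed locus in $Q$ to consist of contractible rational curves. The twisting bundle can then have degree two on these curves, which prevents zeros there, and still be as positive as we like elsewhere.

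The genus bound uses the variational method of Clemens, Ein and Voisin \cite{Cle86,Ein88,Voi96}, with explicit vector fields of low pole order as in Siu's work \cite{Siu04}. We apply it to derivatives of curves, in the spirit of Demailly's directed manifolds \cite{Dem97}.

\subsubsection*{Outline of the paper}

Section~\ref{sec:descent} contains a descent lemma for one-forms. The manifold is constructed in Section~\ref{sec:manifold} and the distributions in Section~\ref{sec:forms}. Section~\ref{sec:curves} studies tangent curves. Theorem~\ref{thm:main} and Corollary~\ref{cor:all} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:outlook} lists two remaining problems.

\subsubsection*{Global convention}

We work over $\bC$. A property holds at a \emph{very general} point if it holds outside a countable union of proper Zariski-closed subsets. We use the same symbol for a divisor class and its pull-back when the morphism is clear.

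\section{Twisted forms on quotients by involutions}\label{sec:descent}

The following lemma allows us to work equivariantly.

\begin{lem}[Descent of forms without zeros]\label{lem:descent}
Let $Y$ be a projective manifold and $\iota$ an involution whose fixed locus $Y^\iota$ has pure codimension $c\geq2$. Let $\beta:\wt Y\to Y$ be the blow-up of $Y^\iota$, with exceptional divisor $\Xi$, and let $\rho:\wt Y\to X:=\wt Y/\iota$ be the quotient map. Then $X$ is a projective manifold, and
\begin{equation}\label{eq:KX}
\rho^*K_X\sim\beta^*K_Y+(c-2)\,\Xi .
\end{equation}
Further, let $\sL$ be an $\iota$-linearised line bundle such that $\iota$ acts trivially on its fibres over $Y^\iota$. Let $\theta\in H^0(Y,\Omega^1_Y\otimes\sL)$ be an invariant section without zeros. Then there exist a line bundle $\sN$ on $X$ with $\rho^*\sN\cong\beta^*\sL$, and a section $\theta_X\in H^0(X,\Omega^1_X\otimes\sN)$ without zeros, such that $\rho^*\theta_X=\beta^*\theta$.
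\end{lem}

\begin{proof}
Near a fixed point choose analytic coordinates $(w,z)=(w_1,\dots,w_k,z_1,\dots,z_c)$ with $\iota(w,z)=(w,-z)$. In the chart of $\wt Y$ given by $z_i=z_1\eta_i$ for $i\geq2$, the involution changes the sign of $z_1$ and fixes the other coordinates. Thus $(w,\tau=z_1^2,\eta)$ are coordinates on $X$, and $\rho$ is simply ramified along $\Xi$. Formula~\eqref{eq:KX} follows from
$$
\rho^*K_X+\Xi\sim K_{\wt Y}\sim\beta^*K_Y+(c-1)\,\Xi .
$$

Averaging a local generator of $\sL$ at a fixed point gives an invariant generator. Consequently $\sN:=(\rho_*\beta^*\sL)^\iota$ is a line bundle whose pull-back is $\beta^*\sL$. Away from $\Xi$, the form $\theta$ clearly descends and has no zeros.

Near a fixed point, trivialise $\sL$ by an invariant generator and write
$$
\theta=\sum_j a_j\,dw_j+\sum_i b_i\,dz_i .
$$
By invariance, the $a_j$ are even functions of $z$ and the $b_i$ are odd. The $b_i$ therefore vanish along $Y^\iota$, so that the $a_j$ have no common zero there. In the chart above, $a_j$ and $b_i/z_1$ are holomorphic functions of $(w,\tau,\eta)$. Moreover,
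$$
z_1\,dz_1=\tfrac12\,d\tau \quad\text{and}\quad z_1\,dz_i=\tfrac12\,\eta_i\,d\tau+\tau\,d\eta_i \quad\text{for } i\geq2 .
$$
Hence $\theta$ descends to a holomorphic form in which the coefficient of $dw_j$ is $a_j$. This form has no zero on $\{\tau=0\}$. The other charts are treated in the same way.
\end{proof}

\section{Construction of the manifold}\label{sec:manifold}

Fix a number $n\geq3$ for the remainder of the paper.

\subsection{A toric manifold with an involution}

Let $P:=(\bP^1)^{n-1}$, with affine coordinates $x_1,\dots,x_{n-1}$. Let $\bT\subset P$ be the torus where all $x_i$ are finite and non-zero, and let $\partial P$ be the reduced divisor $P\setminus\bT$. This divisor is ample and anticanonical. The involution
$$
\iota(x_1,\dots,x_{n-1}):=(-x_1,\dots,-x_{n-1})
$$
has the finite fixed locus $P^\iota=\{0,\infty\}^{n-1}$.

Let $b:Q\to P$ be the blow-up along $\{0,\infty\}^2\times(\bP^1)^{n-3}$, with exceptional divisor $S$. The actions of $\iota$ and $\bT$ lift to $Q$. Set $B:=b^*\partial P$. Then $B$ is effective with support $Q\setminus\bT$, and
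\begin{equation}\label{eq:KQ}
K_Q\sim -B+S .
\end{equation}

The inversions $x_i\mapsto 1/x_i$ and the exchange of $x_1$ and $x_2$ preserve all these data. For local computations it thus suffices to consider the \emph{standard chart} of $Q$, with coordinates
$$
x_1,\quad w=x_2/x_1,\quad x_3,\dots,x_{n-1}.
$$
In this chart $S=\{x_1=0\}$. The involution fixes $w$ and changes the sign of the other coordinates. It follows that $Q^\iota=b^{-1}(P^\iota)$ is a disjoint union of smooth rational curves, each meeting $S$ with degree $-1$.

\subsection{The quotient}

Let $E$ be an elliptic curve and $dt$ a non-zero holomorphic one-form on it. Let $\iota$ act on $Y:=Q\times E$ diagonally, as $-1$ on the second factor. Its fixed locus $Q^\iota\times E[2]$ has pure codimension $n-1$. With the notation of Lemma~\ref{lem:descent}, we obtain a projective $n$-fold $X$ and morphisms
$$
Y\xleftarrow{\ \beta\ }\wt Y\xrightarrow{\ \rho\ }X .
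$$
The involution acts freely on $\bT\times E$, and $X^\circ:=(\bT\times E)/\iota$ is an open subset of $X$.

\begin{lem}[Rationality]\label{lem:rational}
The manifold $X$ is rational.
\end{lem}

\begin{proof}
Write $E$ in the form $v^2=f(u)$, so that $\iota$ fixes $u$ and changes the sign of $v$. The functions $y_i:=x_i/v$ are invariant, and $\bC(Y)$ is obtained from $\bC(u,y_1,\dots,y_{n-1})$ by adjoining the square root $v$. Hence $\bC(X)=\bC(u,y_1,\dots,y_{n-1})$.
\end{proof}

\section{Invariant forms without zeros}\label{sec:forms}

\begin{notation}
Given an even number $m\geq0$, set
$$
\sL_m:=\sO_Q(mB-2S),\qquad
\sV_m:=\bigl(\Omega^1_Q\oplus\sO_Q\cdot dt\bigr)\otimes\sL_m,\qquad
H_m:=H^0(Q,\sV_m)^\iota .
$$
We view $\sL_m$ as a sheaf of rational functions, with the natural action of $\iota$, and let $\iota^*dt=-dt$.
\end{notation}

The pull-back of $\sV_m$ to $Y$ is $\Omega^1_Y\otimes\sL_m$, so elements of $H_m$ are invariant twisted one-forms on $Y$. On the standard chart, $\sL_m$ has the invariant generator $x_1^2\cdot(x_1\cdots x_{n-1})^{-m}$, where $x_2=x_1w$. Thus $\iota$ acts trivially on the fibres of $\sL_m$ over the fixed locus.

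\subsection{Existence}

\begin{prop}[Existence of forms without zeros]\label{prop:nozero}
If $m$ is even and sufficiently large, then the set $H_m^\circ\subset H_m$ of sections without zeros is Zariski-open and not empty.
\end{prop}

\begin{proof}
Openness holds because $Q$ is proper. We prove non-emptiness in three steps.

\smallskip\noindent\emph{Step 1: Global generation on the quotient of $P$.}
Let $q:P\to\overline P:=P/\iota$ be the quotient map. The bundle $\sO_P(2\,\partial P)$ has invariant generators at all fixed points. It is therefore the pull-back of an ample line bundle $\sA$ on $\overline P$. Consider the coherent sheaf $\sM:=(q_*b_*\sV_0)^\iota$. By the projection formula,
$$
H_m=H^0\bigl(\overline P,\ \sM\otimes\sA^{m/2}\bigr).
$$
Choose $m$ so large that $\sM\otimes\sA^{m/2}$ is globally generated.

\smallskip\noindent\emph{Step 2: Points that are not fixed.}
On the standard chart, $\sV_0$ has the frame
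\begin{equation}\label{eq:frame}
x_1^2\,dx_1,\qquad x_1^2\,dw=x_1dx_2-x_2dx_1,\qquad x_1^2\,dx_j\ \ (j\geq3),\qquad x_1^2\,dt .
\end{equation}
These forms are regular on $\bC^{n-1}\times E$. They are also sections of $\sV_0$ on the second chart of the blow-up, where $x_1=x_2w'$ and $x_1dx_2-x_2dx_1=-x_2^2\,dw'$. Thus they are local sections of $b_*\sV_0$, and the natural map $b^*b_*\sV_0\to\sV_0$ is surjective.

Let $y\in Q\setminus Q^\iota$. Then $b(y)$ is not fixed. Near $b(y)$, the map $q$ is therefore \'etale and $q^*\sM\cong b_*\sV_0$. By Step~1, the space $H_m$ generates $\sV_m$ at $y$. Since $\sV_m$ has rank $n$ and $\dim Q=n-1$, the incidence variety
$$
\bigl\{(y,\theta)\in(Q\setminus Q^\iota)\times H_m : \theta(y)=0\bigr\}
$$
has dimension $\dim H_m-1$. A general element of $H_m$ thus has no zero outside $Q^\iota$.

\smallskip\noindent\emph{Step 3: The fixed curves.}
Let $p\in P^\iota$ and $F:=b^{-1}(p)\cong\bP^1$. We have $\deg\sL_m|_F=-2S\cdot F=2$. Restricting forms to $F$ therefore gives a morphism
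$$
\sV_m\longrightarrow\Omega^1_F\otimes\sL_m|_F\cong\sO_F .
$$
For $m=0$, this induces an $\sO_{\overline P}$-linear map from $\sM$ to the skyscraper sheaf $\bC$ at $q(p)$. The map is not zero: the form $x_1dx_2-x_2dx_1$ in \eqref{eq:frame} is invariant, and it is sent to the generator $dw\otimes x_1^2$. By Step~1, the linear form
$$
H_m\longrightarrow H^0(F,\sO_F)=\bC
$$
is then not zero either. A section outside its kernel has no zero on $F$. As there are only finitely many such curves $F$, the proposition follows.
\end{proof}

\begin{notation}
Given $\theta\in H_m^\circ$, Lemma~\ref{lem:descent} yields a surjection $\theta_X:\sT_X\to\sN_m$ onto a line bundle with $\rho^*\sN_m\cong\beta^*\sL_m$. Its kernel is a subbundle of rank $n-1$, which we denote by $\sD_\theta$.
\end{notation}

\subsection{The canonical class}

\begin{prop}[Canonical class of the distribution]\label{prop:canonical}
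If $m$ is even and sufficiently large and $\theta\in H_m^\circ$, then $K_{\sD_\theta}$ has Iitaka dimension $n-1$. If $n=3$, it is semiample.
\end{prop}

\begin{proof}
We have $K_{\sD_\theta}=K_X+c_1(\sN_m)$. Since $K_Y$ is the pull-back of $K_Q$, formulas~\eqref{eq:KX} and~\eqref{eq:KQ} give
\begin{equation}\label{eq:KD}
\rho^*K_{\sD_\theta}\sim\beta^*\bigl((m-1)B-S\bigr)+(n-3)\,\Xi .
\end{equation}
The divisor $-S$ is $b$-ample, so $(m-1)B-S$ is ample on $Q$ for large $m$. Its pull-back to $Y$ is semiample of Iitaka dimension $n-1$. Adding an effective $\beta$-exceptional divisor does not change the Iitaka dimension. Finally, both the Iitaka dimension and semiampleness can be tested after pull-back by the finite surjective map $\rho$.
\end{proof}

\subsection{A monomial basis}

Over $\bT$ we use the frame
$$
p_0:=dt,\qquad p_j:=dx_j/x_j\quad(1\leq j\leq n-1).
$$
For $\alpha\in\mathbb Z^{n-1}$, let $\|\alpha\|$ be the maximum norm. We say that a form $x^\alpha p_j$ is \emph{interior} if $\|\alpha\|\leq m-2$ and the form is $\iota$-invariant. Invariance means that $\sum_i\alpha_i$ is odd if $j=0$, and even if $j\neq0$.

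\begin{lem}[Monomial basis]\label{lem:basis}
Let $m\geq4$ be even. Then $H_m$ has a basis of elements $e_k=x^{\alpha_k}\ell_k$, where $\|\alpha_k\|\leq m$ and $\ell_k$ is a constant linear combination of the $p_j$, such that the following holds.
\begin{enumerate}
\item\label{il:b1} Every interior form belongs to the basis.
\item\label{il:b2} For all $k$ and $j$, there exists an interior form $x^\alpha p_j$ with $\|\alpha-\alpha_k\|\leq3$.
\item\label{il:b3} For fixed $j$, any two interior forms $x^\alpha p_j$ are joined by a chain of such forms in which consecutive exponents have distance at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
The torus $\bT$ acts on $H_m$, which is therefore spanned by eigenvectors $x^\alpha\ell$. In the frame $(p_j)$, the coefficients of a section of $\sV_m$ have poles of order at most $m$ along $\partial P$. Hence $\|\alpha\|\leq m$.

If $x^\alpha p_j$ is interior, then $(x_1\cdots x_{n-1})^m\cdot x^\alpha p_j$ is the product of $x_1x_2$ and a regular form on $\bC^{n-1}\times E$. The function $x_1x_2$ vanishes to order two along $S$. By symmetry the same argument applies on all charts, so that $x^\alpha p_j\in H_m$. For $\|\alpha\|\leq m-2$, the interior forms with exponent $\alpha$ span the full weight space. This gives \eqref{il:b1}.

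For \eqref{il:b2}, move $\alpha_k$ to the nearest point of the box $\|\alpha\|\leq m-2$. If necessary, change one entry by $1$ to correct the parity. For \eqref{il:b3}, join the two exponents by a lattice path in this box and take every second point.
\end{proof}

\section{Curves tangent to a very general distribution}\label{sec:curves}

In this section $m\geq4$ is even and large enough for Proposition~\ref{prop:nozero} to hold. Our aim is the following estimate.

\begin{prop}[Genus of tangent curves]\label{prop:genus}
There exists a number $c_0$, depending only on $n$, such that the following holds for very general $\theta\in H_m^\circ$. Let $\Gamma$ be a smooth connected projective curve, and let $\gamma:\Gamma\to Y$ be a morphism whose image meets $\bT\times E$. If $\gamma^*\theta=0$ and $B\cdot\gamma>0$, then
$$
(3n-4)\bigl(2g(\Gamma)-2\bigr)\geq(m-c_0)\,B\cdot\gamma .
$$
\end{prop}

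The proof occupies the rest of the section and is divided into four steps.

\subsubsection*{Step 1: The universal hypersurface}

Let $V\to Q$ be the bundle of lines in $\sT_Q\oplus\sO_Q$, and let $\xi$ be the class of the dual of the tautological line bundle. Then $\dim V=2n-2$ and $K_V=-n\xi+2K_Q$. The part of $V$ over $\bT$ is $V^\circ=\bT\times\bP^{n-1}$, with homogeneous coordinates $p_0,\dots,p_{n-1}$ on the second factor.

Each $\theta\in H_m^\circ$ defines a hypersurface $Z_\theta\subset V$ of class $\xi+mB-2S$. Since $\theta$ has no zeros, $Z_\theta$ is a $\bP^{n-2}$-bundle over $Q$. By adjunction and \eqref{eq:KQ},
\begin{equation}\label{eq:KZ}
K_{Z_\theta}=-(n-1)\,\xi+(m-2)\,B .
\end{equation}
These hypersurfaces form a smooth family $\cZ\subset V\times H_m^\circ$ over $H_m^\circ$. Let $(c_k)$ be the coordinates on $H_m$ given by the basis of Lemma~\ref{lem:basis}. Over $V^\circ$, the equation of $\cZ$ is
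$$
\Theta:=\sum_k c_k\,x^{\alpha_k}\ell_k(p)=0 .
$$

\subsubsection*{Step 2: Vector fields with bounded poles}

\begin{lem}\label{lem:fields}
There exists a number $c$, depending only on $n$, such that $\sT_\cZ\otimes\sO_\cZ(\xi+cB)$ is generated by its global sections at all points over $V^\circ$.
\end{lem}

\begin{proof}
Let $\lambda_{kj}$ be the coefficient of $p_j$ in $\ell_k$. For all $k$ and $i$, choose an interior basis element $e_{k(i)}=x^{\alpha_{k(i)}}p_i$ with $\|\alpha_k-\alpha_{k(i)}\|\leq3$. Consider the following fields on $V^\circ\times H_m$:
\begin{align*}
u_i&:=x_i\partial_{x_i}-\sum_k\alpha_{k,i}\,c_k\,\partial_{c_k},\\
v_{ij}&:=p_i\partial_{p_j}-\sum_k\lambda_{kj}\,c_k\,x^{\alpha_k-\alpha_{k(i)}}\,\partial_{c_{k(i)}},\\
w_{kl}&:=x^{\alpha_l-\alpha_k}\,\ell_l\,\partial_{c_k}-\ell_k\,\partial_{c_l}
\qquad\text{for }\|\alpha_k-\alpha_l\|\leq3 .
\end{align*}
Each of them annihilates $\Theta$. The fields $p_hu_i$, $p_hv_{ij}$ and $w_{kl}$ are homogeneous of degree one in $p$, so they are vector fields twisted by $\xi$.

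Apart from the $c_k$ and $\partial_{c_k}$, their expressions involve only the fields $x_i\partial_{x_i}$ and $p_i\partial_{p_j}$, the sections $p_h$, and the monomials $x^\alpha$ with $\|\alpha\|\leq3$. This is a finite list of rational objects on $V$, regular on $V^\circ$ and independent of $m$. There is thus a number $c$, independent of $m$, such that all our fields extend to sections of $\sT_{V\times H_m}\otimes\sO(\xi+cB)$. They are tangent to $\cZ$, since they are so on a dense open subset.

Now consider a point $(x,p,\theta)\in\cZ$ over $V^\circ$. The fields $u_i$ and $v_{ij}$ project onto a generating set of the tangent space of $V$. It remains to show that the $w_{kl}$ span the kernel of this projection, which is the hyperplane
$$
\{h\in H_m : h(x,p)=0\}.
$$
Choose $j$ with $p_j\neq0$, and work modulo the span of the $w_{kl}$. By part~\eqref{il:b2} of Lemma~\ref{lem:basis}, every $\partial_{c_k}$ is a multiple of some $\partial_{c_l}$, where $e_l$ is an interior form $x^\alpha p_j$. By part~\eqref{il:b3}, these $\partial_{c_l}$ are all multiples of one another. The span of the $w_{kl}$ therefore has codimension at most one in $H_m$. It is contained in the hyperplane, and hence equal to it.
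\end{proof}

\subsubsection*{Step 3: Curves in a very general hypersurface}

\begin{lem}\label{lem:ein}
Let $\theta\in H_m^\circ$ be very general. Every non-constant morphism $\gamma':\Gamma\to Z_\theta$ from a smooth connected projective curve whose image meets $V^\circ$ satisfies
$$
2g(\Gamma)-2\geq K_{Z_\theta}\cdot\gamma'-(2n-4)\,(\xi+cB)\cdot\gamma' .
$$
\end{lem}

\begin{proof}
The pairs $(\theta,\gamma')$ in question are parametrised by countably many irreducible varieties. On each of them, the genus and the intersection numbers are constant. A very general $\theta$ lies only in the images of those that dominate $H_m^\circ$. It thus suffices to prove the inequality for one member of each dominating family.

Passing to a suitable locally closed subvariety of the parameter space, we obtain an \'etale morphism $T\to H_m^\circ$, a smooth projective family of curves $\cC\to T$, and a morphism $\Phi:\cC\to\cZ$ over $H_m^\circ$. Let $\Gamma$ be a fibre of $\cC\to T$, and write $\gamma'=\Phi|_\Gamma$. Choose a point $y\in\Gamma$ that maps to $V^\circ$ and where $d\gamma'\neq0$. Then $\Phi$ is an immersion at $y$, of codimension
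$$
\dim Z_\theta-1=2n-4 .
$$

By Lemma~\ref{lem:fields}, there exist $2n-4$ sections of $\sT_\cZ\otimes\sO_\cZ(\xi+cB)$ whose values at $\Phi(y)$ span a complement of the image of $d\Phi$. Their wedge product with $\det d\Phi$ is a non-zero morphism
$$
\det\sT_\cC|_\Gamma\longrightarrow\gamma'^*\Bigl(\det\sT_\cZ\otimes\sO_\cZ\bigl((2n-4)(\xi+cB)\bigr)\Bigr).
$$
Since $\det\sT_\cC|_\Gamma\cong\sT_\Gamma$ and $K_\cZ|_{Z_\theta}=K_{Z_\theta}$, the claim follows by comparing degrees.
\end{proof}

\subsubsection*{Step 4: End of proof}

Let $\gamma:\Gamma\to Y$ be as in Proposition~\ref{prop:genus}. The bundle $\sT_Y$ is the pull-back of $\sT_Q\oplus\sO_Q$. The saturation of $d\gamma(\sT_\Gamma)$ in $\gamma^*\sT_Y$ therefore defines a morphism $\gamma':\Gamma\to V$.

The image of $\gamma'$ meets $V^\circ$, and it lies in $Z_\theta$ because $\gamma^*\theta=0$. The morphism is not constant, as $B\cdot\gamma'=B\cdot\gamma>0$. Since $\sT_\Gamma$ injects into the pull-back of the tautological line bundle, we have
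$$
\xi\cdot\gamma'\leq2g(\Gamma)-2 .
$$
Lemma~\ref{lem:ein} and formula~\eqref{eq:KZ} give
$$
2g(\Gamma)-2+(3n-5)\,\xi\cdot\gamma'\geq\bigl(m-2-(2n-4)c\bigr)\,B\cdot\gamma .
$$
Together, these two inequalities prove Proposition~\ref{prop:genus}, with $c_0=2+(2n-4)c$. \qed

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The manifold $X$ of Section~\ref{sec:manifold} is rational by Lemma~\ref{lem:rational}. Let $m$ be even and large enough for Propositions~\ref{prop:nozero} and~\ref{prop:canonical} to hold, with $m>c_0+3n-4$. Let $\theta\in H_m^\circ$ be very general, and set $\sD:=\sD_\theta$.

Statement~\eqref{il:kappa} is Proposition~\ref{prop:canonical}. By \eqref{eq:KD}, different values of $m$ give bundles with different determinants. We thus obtain infinitely many isomorphism classes.

For \eqref{il:nonint}, note that the condition $\theta\wedge d\theta=0$ defines a Zariski-closed subset of $H_m$. This subset is proper. Indeed, by Lemma~\ref{lem:basis} the space $H_m$ contains $\theta_0=x_2\,dt+dx_1/x_1$, and
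$$
\theta_0\wedge d\theta_0=\frac{dx_1}{x_1}\wedge dx_2\wedge dt\neq0 .
$$

It remains to prove \eqref{il:hyp}. Write $\theta=\sum_jf_jp_j$, where the $f_j$ are Laurent polynomials. Since $\theta$ is general, $f_0$ is not identically zero. Let $\Delta\subsetneq X$ be the union of $X\setminus X^\circ$ and the image of $\{f_0=0\}\times E$ in $X^\circ$. This is a proper closed subset.

Let $C\not\subset\Delta$ be a curve tangent to $\sD$, of geometric genus $g(C)$. Let $\Gamma$ be the normalisation of an irreducible component of $\rho^{-1}(C)$ that dominates $C$, and let $\gamma:\Gamma\to Y$ be the induced morphism. Then $\gamma^*\theta=0$, and the image of $\gamma$ meets $\bT\times E$.

Suppose first that $B\cdot\gamma=0$. Since $\partial P$ is ample, the image of $\gamma$ is a fibre $\{x\}\times E$ with $x\in\bT$. The equation $\gamma^*\theta=0$ then gives $f_0(x)=0$. This contradicts $C\not\subset\Delta$, so that $B\cdot\gamma>0$.

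The curve $\Gamma$ maps to the normalisation of $C$ with degree $\delta\in\{1,2\}$. This map is unramified over $X^\circ$. All of its ramification points are therefore sent by $\gamma$ into the support of $B$, and there are at most $B\cdot\gamma$ of them. By the Hurwitz formula,
$$
2g(\Gamma)-2\leq\delta\bigl(2g(C)-2\bigr)+B\cdot\gamma .
$$
Proposition~\ref{prop:genus} now yields
$$
\delta\,(3n-4)\bigl(2g(C)-2\bigr)\geq\bigl(m-c_0-(3n-4)\bigr)\,B\cdot\gamma>0 .
$$
Hence $g(C)\geq2$, which completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:all}}

Let $(X,\sD)$ be given by Theorem~\ref{thm:main} in dimension $r+1$. On the rational manifold $X\times\bP^{n-r-1}$, consider the subbundle $\sD\oplus0$, which has rank $r$. Its canonical class is the pull-back of $K_\sD$, and hence pseudoeffective. A curve tangent to it has the form $C\times\{z\}$, with $C$ tangent to $\sD$. It can be rational only if it lies in $\Delta\times\bP^{n-r-1}$.

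If $r=2j$ and $n\geq3j$, take instead the threefold $X$ of Theorem~\ref{thm:main}, and consider the subbundle $\sD\oplus\dots\oplus\sD\oplus0$ on $X^j\times\bP^{n-3j}$. Its canonical class is a sum of pull-backs of semiample classes. A rational curve tangent to it has a non-constant projection to some copy of $X$. The image is a rational curve tangent to $\sD$, and hence lies in $\Delta$. \qed

\section{Remaining problems}\label{sec:outlook}

\begin{rem}[The case of rank one]
At a fixed point of $\iota$ on $Y$, the kernel of $\theta$ is the full $(-1)$-eigenspace of the tangent space. Because the involution acts trivially on the quotient by this kernel, the form descends without zeros in Lemma~\ref{lem:descent}. The eigenspace contains the tangent direction of $E$ and at least one direction of $Q$. Our argument therefore needs rank at least two, and gives no information on line subbundles.
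\end{rem}

In our examples, $K_\sD$ is trivial on the general fibre of an elliptic fibration, and this fibration is what allows us to avoid zeros. We do not know whether such a structure is necessary.

\begin{problem}[Distributions of general type]
Decide whether a rationally connected projective manifold can carry a non-singular distribution with big canonical class.
\end{problem}

\begin{problem}[Fano manifolds]
Decide whether Question~\ref{q:main} has a positive answer for Fano manifolds, as it does for foliations by \cite{Dru17}.
\end{problem}

\end{document}
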